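\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{mainprop}[main]{Proposition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\pg}{\mathfrak p}
\newcommand{\qg}{\mathfrak q}
\newcommand{\ag}{\mathfrak a}
\newcommand{\dg}{\mathfrak d}
\newcommand{\mg}{\mathfrak m}
\newcommand{\sg}{\mathfrak s}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Li}{Li}
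\DeclareMathOperator{\tr}{tr}

\title[Prescribed Tsfasman--Vl\u adu\c t invariants]{Prescribing infinitely many Tsfasman--Vl\u adu\c t invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct infinite global fields with infinitely many prescribed Tsfasman--Vl\u adu\c t invariants. Over any finite field, the invariants above a finite set $P$ of places can take any values allowed by the trivial inequality, equality included, once $1/\phi_\infty$ exceeds an absolute constant times the degree of $P$. The rest of the support can be any set of places, in particular the empty set. Hence every non-negative sequence with $\sum m\beta_m$ below an absolute constant is the sequence of invariants of a tower of curves. We prove an unconditional analogue for totally imaginary number fields, with the loss of a factor $2$ in the trivial inequality and with a quadratic threshold.
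\end{abstract}
\maketitle

Ihara \cite{Ih} showed that very few places can split in an infinite unramified extension of a global field. Tsfasman and Vl\u adu\c t \cite{TV} placed this result and the Drinfeld--Vl\u adu\c t bound in a common framework. They attached to an infinite global field a family of numbers $\phi_q$, which count its places of norm $q$ per unit of genus. Lebacque \cite{Le1} asked which families occur. In \cite{Le2} he made finitely many invariants positive, in certain rational proportions, while keeping a given finite set of places out of the support. Hess, Stichtenoth and Tutdere \cite{HST} showed that, over a finite field of square order, the set of non-zero invariants can be any finite set. They noted that no example with infinitely many non-zero invariants was known. Hajir, Maire and Ramakrishna \cite{HMR} later produced such examples. Their split primes are chosen during the construction, and the remaining invariants are not determined.

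Here we prescribe the exact values of infinitely many invariants, together with the whole support. The main point is that the residue degree of a single place, high up in a tower, can be multiplied by a given integer without disturbing the places we wish to keep. The ramification needed is bounded independently of that integer, and it is shared by all such operations.

\section{Tsfasman--Vl\u adu\c t invariants}

\subsection{Notation}
The signs (NF) and (FF) refer to number fields and to function fields with constant field $\F_r$ of characteristic $p$. The logarithm has base $e$ (NF) or $r$ (FF). We write:
\begin{center}
\begin{tabular}{ll}
$\QQ$ & $\Q$ (NF), $\F_r(t)$ (FF),\\
$n_K$, $d_K$ & the degree of $K/\QQ$, the discriminant of $K$ (NF),\\
$g_K$ & $\frac12\log|d_K|$ (NF), the genus of $K$ (FF),\\
$\gamma(K)$ & $g_K/n_K$ (NF), $(g_K-1)/n_K$ (FF),\\
$\pi(S)$ & $\sum_{\pg\in S}\log\N\pg$, for a finite set $S$ of finite places,\\
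$e_0$, $\pi^*(S)$ & $2$, $(1+\pi(S))^2$ (NF); \quad $1$, $1+\pi(S)$ (FF).
\end{tabular}
\end{center}
All places of a function field count as finite. Implied constants are absolute and effective, except in \S\S4.1--4.2.

\subsection{Definitions and results}
An infinite global field is an infinite separable algebraic extension $\KK=\bigcup K_i$ of $\QQ$, without extension of constants. Let $\Phi_{\pg,q}(K)$ be the number of places of $K$ of norm $q$ above a finite place $\pg$ of $\QQ$. The limits
\[
\phi_{\pg,q}=\lim\frac{\Phi_{\pg,q}(K_i)}{g_{K_i}},\qquad \phi_\infty=\lim\frac{n_{K_i}}{g_{K_i}}
\]
exist and depend only on $\KK$. Put $\phi_q=\sum_\pg\phi_{\pg,q}$ and $\gamma(\KK)=1/\phi_\infty$. The support $\Supp(\KK)$ is the set of finite places $\pg$ for which some $\phi_{\pg,q}$ is positive. Counting degrees gives the \emph{trivial inequality}
\[
\sum_{m\ge1}m\,\phi_{\pg,\N\pg^m}\le\phi_\infty .
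\]
For function fields, the \emph{basic inequality} of \cite{TV} reads
\[
\sum_{m\ge1}\frac{m\,\phi_{r^m}}{r^{m/2}-1}\le1 ,
\]
and it has analogues for number fields. The difference between its two sides is the deficiency $\delta(\KK)$.

The main theorem of \cite{Le2} starts from disjoint finite sets $P=\{\pg_i\}$ and $I$, and from $n_i$ distinct degrees $d_{i,j}$ for each $\pg_i$. It yields a field, totally real in case (NF), whose support avoids $I$ and such that $\phi_{\pg_i,\N\pg_i^{d_{i,j}}}=\phi_\infty/(n_id_{i,j})$. The deficiency is estimated through an upper bound for $1/\phi_\infty$, under GRH in case (NF). This bound contains the term $|P|^2+|I|$, and it grows with $N=\mathrm{lcm}(n_i)\,\mathrm{lcm}(d_{i,j})$, which is assumed prime to $r$ in case (FF). We prove the following.

\begin{main}\label{A}
There is an effective absolute constant $c>0$ with the following property. Let $P$ be a finite set of finite places of $\QQ$, and let $\Sigma$ be any set of finite places disjoint from $P$. Let $a_\infty>0$ and $a_{\pg,m}\ge0$ $(\pg\in P,\ m\ge1)$ be real numbers such that
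\[
e_0\sum_{m\ge1}m\,a_{\pg,m}\le a_\infty\quad(\pg\in P),\qquad a_\infty\le \frac{c}{\pi^*(P)} .
\]
Then there is an infinite global field $\KK$, totally imaginary in case \emph{(NF)}, such that:
\begin{enumerate}
\item $\phi_\infty=a_\infty$;
\item $\phi_{\pg,\N\pg^m}=a_{\pg,m}$ for all $\pg\in P$ and all $m\ge1$;
\item $\Supp(\KK)\smallsetminus P=\Sigma$.
\end{enumerate}
\end{main}

In case (FF) we have $e_0=1$, so the first hypothesis is exactly the trivial inequality. Taking $\Sigma=\emptyset$ and the data of \cite{Le2}, we may let $I$ be the whole complement of $P$, and we obtain
\[
\delta(\KK)=1-\frac{c}{1+\pi(P)}\sum_i\frac{\deg\pg_i}{n_i}\sum_j\frac1{\N\pg_i^{d_{i,j}/2}-1}.
\]
The first factor depends neither on $N$ nor on $I$, and $N$ need not be prime to $r$. For the $n$ smallest places, the term $n^2$ of \cite{Le2} becomes $n\log n$. For a few places of very large degree, with $N$ and $I$ small, the bound of \cite{Le2} remains the better one.

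\begin{maincor}\label{B}
\begin{enumerate}
\item \emph{(FF)} For every $r$, every sequence $\beta_m\ge0$ with $\sum m\beta_m\le c/2$ is the sequence $(\phi_{r^m})_{m\ge1}$ of an infinite function field over $\F_r$.
\item \emph{(NF)} Let $(\alpha_q)$ be a non-negative family supported on the powers of finitely many primes. It is a positive multiple of the family $(\phi_q)$ of some infinite number field if and only if $\sum\alpha_q\log q<\infty$.
\item Every set of finite places of $\QQ$ is the support of an infinite global field.
\end{enumerate}
\end{maincor}

It is left open in \cite{Le2} whether unwanted places split in the Galois extensions used there. For function fields, our extensions settle the corresponding question.

\begin{mainprop}\label{C}
\emph{(FF)} Let $P$ be a finite set of places containing a rational one. There is an infinite Galois extension of $\F_r(t)$, ramified at finitely many places and with $1/\phi_\infty\ll\pi(P)$, in which the places of $P$ split totally and all other places have infinite residue degree.
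\end{mainprop}

These results have limits. The finiteness of $P$ cannot simply be dropped, because the $\phi_{\pg,\N\pg}$ are never all positive. Indeed, by the theorems of Jordan and Chebotarev, in a proper finite extension of $\QQ$ some $\pg$ has no prolongation of residue degree one (compare \cite{Le1}). In case (FF), we do not decide whether the basic inequality is the only constraint on $(\phi_{r^m})$. In case (NF), we do not know whether the factor $2$ can be removed or real places allowed. So in that case Theorem \ref{A} does not contain the totally real statement of \cite{Le2}.

Section 2 builds a base field and states two propositions about its extensions. Section 3 proves them for function fields, using Lang torsors. Section 4 proves them for number fields, using class fields of CM fields and a large sieve. Section 5 proves Theorem \ref{A}, and Section 6 gives the applications.

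\section{Construction of a base field}

\subsection{The Chebotarev density theorem}
We use two analytic results.

\begin{theo}[Thorner--Zaman {\cite[Theorem 1.4]{TZ}}]\label{TZ}
Let $L/K$ be an abelian extension of number fields, with $K\ne\Q$. Let $Q_0$ be the largest norm of the conductor of one of its characters, and put $\Lambda=\log(|d_K|Q_0n_K^{n_K})$. There is an effective absolute constant $A_0$ such that, for $\log x\ge A_0\Lambda$, the number of primes of $K$ of norm at most $x$ with a given Frobenius element is
\[
\asymp\frac{\Li(x)-\vartheta\Li(x^\beta)}{[L:K]},\qquad\vartheta\in\{0,1,-1\}.
\]
If $\vartheta\neq0$, then $\beta\in(\frac12,1)$ is a zero of the $L$-function of a real character of $\Gal(L/K)$.
\end{theo}

\begin{theo}[Stark \cite{St}]\label{Stark}
A real zero $\beta<1$ of $\zeta_M$ satisfies $1-\beta\gg(n_M^{n_M}\log|d_M|+|d_M|^{1/n_M})^{-1}$. If $M/\Q$ is Galois and $1-\beta\le1/(4\log|d_M|)$, then $\beta$ is a zero of the zeta function of a quadratic subfield of $M$.
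\end{theo}

\subsection{A genus computation}
Let $\BB$ be an infinite global field, and $X_\pg$ the profinite set of its places above $\pg$. It carries a probability measure $\mu$: if $K\subset\BB$ is finite over $\QQ$, the places above a place $v$ of $K$ have mass $[K_v:\QQ_\pg]/n_K$.

Let $\KK$ be an infinite global field that is Galois over $\BB$, and choose a place of $\KK$ above $x\in X_\pg$. We write $e_\KK(x)$, $f_\KK(x)$ and $\tau_\KK(x)$ for the ramification index, the residue degree and the valuation of the different at that place, all relative to $\QQ$. Each is a supremum over finite subfields and may be infinite. The valuation is normalised by its value $1$ on a uniformiser of $\pg$.

\begin{lemma}\label{genus}
We have
\[
\gamma(\KK)=\gamma(\QQ)+\frac12\sum_\pg\log\N\pg\int_{X_\pg}\tau_\KK\,d\mu .
\]
If this is finite, then
\[
\frac{m\,\phi_{\pg,\N\pg^m}}{\phi_\infty}=\int_{\{x\in X_\pg:\ f_\KK(x)=m\}}\frac{d\mu}{e_\KK}.
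\]
\end{lemma}

\begin{proof}
For a finite extension $K/\QQ$, the first identity is the Riemann--Hurwitz formula. The second, with $m\Phi_{\pg,\N\pg^m}(K)/n_K$ on the left, says that a place has mass $ef/n_K$. Pass to the limit by monotone and dominated convergence.
\end{proof}

\subsection{A class field tower}
The next lemma combines genus theory with the cutting argument of Wilson \cite{Wi} and of \cite{HMR}. Here ``unramified'' includes the real places.

\begin{lemma}\label{tower}
Let $T$ be a non-empty finite set of finite places of $\QQ$, containing a rational place in case \emph{(FF)}, and let $s\ge4|T|+32$. There is a quadratic extension $k_0/\QQ$, real in case \emph{(NF)}, in which $T$ splits, with $g_{k_0}\ll s(1+\log s)$ and with the following property.

Let $k_1$ be the maximal unramified elementary abelian $2$-extension of $k_0$ split above $T$. Let $S'$ be a set of fewer than $s^2/64$ places of $\QQ$ totally split in $k_1$. Then $k_0$ has an infinite unramified pro-$2$ extension $\BB_0$, Galois over $\QQ$, in which $T\cup S'$ splits totally and every place has finite local degree.
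\end{lemma}

\begin{proof}
Choose places $\qg_1,\dots,\qg_s\notin T$ with $\log\N\qg_j\ll1+\log s$, and quadratic characters $\chi_j$ ramified exactly at $\qg_j$. In case (NF), take $\Q(\sqrt{\qg_j})$ with $\qg_j\equiv1\bmod4$. In case (FF), view $\qg_j$ as a monic irreducible polynomial of even degree, and take $y^2=\qg_j$ if $p$ is odd and $y^2+y=1/\qg_j$ if $p=2$.

The products of the $\chi_j$ that are trivial at $T$ form a space of dimension at least $s-|T|$. One of them therefore has at least $s-|T|$ factors; let it define $k_0$. The products of these factors that are trivial at $T$ become unramified over $k_0$. So the Galois group $G$ of the maximal unramified $T$-split pro-$2$ extension of $k_0$ has rank $d\ge s-2|T|-1\ge s/2\geq16$.

For the maximal unramified pro-$2$ extension of $k_0$, Shafarevich's inequality gives $h^2-h^1\le2$ \cite[Ch.~11]{Ko}. In case (FF), for every $p$, this holds because the \'etale cohomology of the curve with coefficients in $\F_2$ has Euler characteristic $0$ and $h^3\le1$. Hence $G$ has at most $d+2|T|+2\le2d\le d^2/8$ relations.

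Kill the Frobenius elements above $S'$. They lie in the Frattini subgroup, and there are fewer than $d^2/8$ of them. We now have $\rho<d^2/4$ relations, so $1-dt_0+\rho t_0^2<0$ for $t_0=2/d$. Next, for every finite place $\pg$ of $\QQ$, kill the $2^{b_\pg}$-th powers of the Frobenius elements of the places of $k_0$ above $\pg$. These relations have depth at least $2^{b_\pg}$. Choose the $b_\pg\geq1$ so that
\[
1-dt_0+\rho t_0^2+2\sum_\pg t_0^{2^{b_\pg}}<0 .
\]
The quotient is infinite by the Golod--Shafarevich--Vinberg theorem (see \cite[\S1]{HMR}). The relations are stable under conjugation over $\QQ$, so the corresponding field is Galois over $\QQ$.
\end{proof}

\subsection{The base field}
From now on we assume that $P$ contains a rational place (FF), or contains $2$ and $3$ (NF). This only changes $c$. Indeed, a place added to $P$ receives the value $a_{\pg,1}=a_\infty/2$ if it was in $\Sigma$, and all its other values are $0$. Note that $|P|(1+\log|P|)\ll\pi(P)$.

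In case (NF), for disjoint finite sets $R$, $T$ of places of a number field $k$, with $T$ containing the infinite places, put
\[
V_R^T(k)=\{\alpha\in k^\times:\ \alpha\in k_v^{\times2}\text{ for }v\in R,\ \ \mathrm{ord}_v\alpha\text{ even for }v\notin T\}/k^{\times2}.
\]
By default, $T$ is the set of places above $P\cup\{\infty\}$. Killing such Kummer groups is the standard way to prescribe local behaviour \cite{Sm,Le2}. We cannot kill them along a $2$-tower in which $R$ splits. We kill instead the part on which an auxiliary group of odd order acts non-trivially.

\begin{prop}\label{base}
There are fields $k_0\subset k_*\subset\BB$, Galois over $\QQ$, with $[k_0:\QQ]=2$ and $[k_*:\QQ]$ finite, and a group $\Delta\subset\Gal(\BB/k_0)$, with the following properties. A \emph{layer} is a field $k$, finite and Galois over $\QQ$, with $k_*\subset k\subset\BB$.
\begin{enumerate}
\item $\BB/k_*$ is an infinite unramified pro-$2$ extension, and $\gamma(\BB)\ll\pi(P)$. In $\BB/\QQ$ all local degrees are finite and $P$ splits totally. In case \emph{(NF)}, $\BB$ is totally real.
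\item There is a finite set $S$ of finite places, disjoint from $P$ and totally split in $\BB$, with $\pi(S)\ll\pi^*(P)$. It is partitioned into non-empty sets $S_1$, $S_2$. One place of $k_0$ is selected above each place of $S_j$, and $R_j$ denotes the set of places, of $\BB$ or of a layer, above the selected ones.
\item In case \emph{(FF)}, $k_*=k_0$, $\Delta=1$ and $S_j=\{\sg_j\}$.
\item In case \emph{(NF)}, $k_*=k_0C$ and $\Delta\simeq\Gal(C/\Q)\simeq(\Z/3)^3$. For each prime, some element of $\Delta$ moves every place of $C$ above it. For every layer $k$, the group $\Delta$ acts trivially on $V^T_{R_1}(k)$ and on $V^T_{R_2}(k)$.
\end{enumerate}
\end{prop}

\begin{proof}
(FF) Let $\sg_1,\sg_2$ be two places of smallest degree outside $P$. Apply Lemma \ref{tower} to $T=P\cup S$, with $s=4|T|+32$ and $S'=\emptyset$.

(NF) Take the first $|P|+3$ primes $\equiv1\bmod3$ outside $P$. The cubic characters ramified only there and trivial at $P$ form a space of dimension at least $3$. A subspace of dimension $3$ defines $C$. Its decomposition groups are tame, so they have rank at most $2$ and are proper subgroups.

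Apply Lemma \ref{tower} to $P$ with $s=4|P|+s_0$, and put $k_*=k_0C$. Then $\log|d_{k_*}|\ll s\log s$. The unit theorem and the bound $|d_{k_*}|^{O(1)}$ for the class number give $\dim V_\emptyset^T(k_*)\ll s\log s$. Fix the absolute constant $s_0\geq32$ so that $2\dim V_\emptyset^T(k_*)+2<s^2/64$.

An $\F_2[\Delta]$-module splits as $V=V^\Delta\oplus V^0$. Let $k=k'C$, where $k'/k_0$ is a finite Galois $2$-extension with group $G$. Then $\Delta$ acts trivially on $H^i(G,\F_2)$, so inflation--restriction gives
\begin{equation}\label{inf}
(k_*^\times/k_*^{\times2})^0\ \simeq\ \big((k^\times/k^{\times2})^0\big)^G .
\end{equation}
In particular, a non-trivial $\alpha\in V_\emptyset^T(k_*)^0$ is not a square in $k_1C$.

Apply Theorem \ref{TZ} to the abelian extension $k_1C(\sqrt\alpha)/k_*$. Here $\Lambda\ll\pi(P)$, the degree is $e^{O(\pi(P))}$, and $1-\beta\ge e^{-O(\pi(P))}$ by Theorem \ref{Stark}. So if $\log x$ is a large enough multiple of $\pi(P)$, more than $x^{3/4}$ primes of $k_*$ of norm at most $x$ split in $k_1C$ and have $\alpha$ as a non-square. We may choose one of degree one, above a rational prime that is unramified in $k_*$, outside $P$, and not used before. Add that rational prime to $S_1$, and select the place of $k_0$ below the chosen prime. This lowers $\dim V^T_{R_1}(k_*)^0$. Repeat until this space vanishes, and do the same for $S_2$. If some $S_j$ is empty, add one such totally split prime to it.

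We obtain $|S|<s^2/64$ and $\pi(S)\ll s\log s\cdot\pi(P)\ll\pi(P)^2$. Let $\BB_0$ be given by Lemma \ref{tower} with $S'=S$, and put $\BB=\BB_0C$.

Finally, suppose that $V^T_{R_j}(k)^0\ne0$ for a layer $k$. The $2$-group $\Gal(k/k_*)$ fixes a non-trivial element of it. By \eqref{inf}, this element comes from $(k_*^\times/k_*^{\times2})^0$. As $k/k_*$ is unramified and split at $R_j$, it comes from $V^T_{R_j}(k_*)^0=0$, a contradiction.
\end{proof}

A compact open set of places of $\BB$ is identified with a finite set of places of any large layer. Since local degrees are finite, $X_\pg/\Delta$ is an inverse limit of uniformly weighted finite sets whose sizes tend to infinity. Ordering these sets compatibly gives a continuous map onto $[0,1]$ that carries $\mu$ to Lebesgue measure. Hence any $\Delta$-stable compact open subset of $X_\pg$ contains disjoint $\Delta$-stable open sets of any prescribed measures whose sum does not exceed its own.

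For $\pg\in\Sigma$, fix a non-empty compact open set $Z_\pg\subset X_\pg\smallsetminus(R_1\cup R_2)$, lying above a single place of $C$ in case (NF). Take these sets so small that
\[
\mu(\Delta Z_\pg)\le\tfrac12,\qquad\sum_{\pg\in\Sigma}\mu(\Delta Z_\pg)\log\N\pg\le1 ,
\]
and put $Z=\bigcup\Delta Z_\pg$.

In case (NF), put $E_0=\Q\big((-\prod_{\pg\in P}\pg)^{1/2}\big)$. This field is imaginary and is ramified exactly at $P$. In case (FF), put $E_0=\QQ$, and let $b_j$ be the least integer with
\[
b_j\deg\sg_j\ge4\gamma(\BB)+2\pi(P)+6 ,
\]
so that $b_j\deg\sg_j\ll\pi(P)$.

\subsection{Two kinds of extensions}
Call a Galois extension of $\BB$, in case (FF), \emph{controlled} if it is unramified outside $R_1\cup R_2$ and is a compositum of fields $k_A$ (see \S3.1), where $k$ is a layer and the entries of $A^{\pm1}$ have poles of order at most $6b_j$ on $R_j$.

\begin{prop}\label{step}
Let $\pg\notin\Sigma$ be a finite place, and let $U\subset X_\pg$ be a non-empty $\Delta$-stable compact open set, disjoint from $R_1$ or from $R_2$. Let $m$ be a prime power, $\Sigma'\subset\Sigma$ a finite set, $0<\eps<1$ and $M>0$. There are a layer $k$ and a finite Galois extension $L/k$ such that:
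\begin{enumerate}
\item The residue degree of $L/k$ is divisible by $m$ on $U$, outside a set of measure at most $\eps$.
\item At a place $x$ above $P$, the completion of $L$ is contained in that of $E_0$ if $x\notin U$. It is contained in the unramified extension of degree $m$ of that completion if $x\in U$.
\item On $Z_{\pg'}$, for $\pg'\in\Sigma'$, the extension $L/k$ is split \emph{(FF)}, or locally multiquadratic \emph{(NF)}.
\item \emph{(FF)} $L\BB/\BB$ is controlled.

\emph{(NF)} Away from $P$, the extension $L/k$ is tame, and its finite ramified places lie in $R_1\cup R_2\cup Z\cup Q$. Here $Q$ is a set of places of $k$ above primes larger than $M$, with $\pi(Q)\le\eps n_k$.
\end{enumerate}
\end{prop}

The second statement serves to adjust $\phi_\infty$. Put $\tau_0=2(1-1/r)$ (FF) and $\tau_0=1/2$ (NF).

\begin{prop}\label{tune}
There is an abelian extension $\BB^\sharp/\BB$ of prime exponent, split above $P$, unramified outside $R_1\cup R_2$ and controlled in case \emph{(FF)}, with the following property. Let $\qg\notin P\cup S$ be a finite place unramified in $\BB$, and let $O\subset X_\qg$ be a $\Delta$-stable open set. Then $\BB$ has an abelian extension $\BB_O$ of prime exponent, split above $P$ and unramified outside $O\cup R_1$, such that $\BB_O\BB^\sharp/\BB^\sharp$ is unramified outside $O$ and $\tau_{\BB_O}=\tau_0$ on $O$.
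\end{prop}

\section{Construction of extensions with places of given norm: function fields}

\subsection{Lang torsors}
For a matrix $Y$, let $Y^{(r)}$ be the matrix of the $r$-th powers of its entries. Let $k$ be a function field and $A\in\mathrm{GL}_\nu(k)$. By Lang's theorem \cite{La}, the equation $Y^{(r)}=AY$ has a solution $Y\in\mathrm{GL}_\nu(k^{\mathrm{sep}})$, unique up to $\mathrm{GL}_\nu(\F_r)$. Its entries generate a finite Galois extension $k_A/k$. The field attached to a block diagonal matrix is the compositum of the fields attached to the blocks.

Nori \cite{No} used such equations to construct coverings of the affine line. For towers built from local systems with a scalar Frobenius element, see Rybakov \cite{Ry}. Part (2) below is an equal characteristic relative of Fontaine's bound \cite{Fo}. What matters is that it does not depend on $\nu$.

\begin{lemma}\label{lang}
Let $v$ be a place of $k$.
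\begin{enumerate}
\item If $A\in\mathrm{GL}_\nu(\OO_v)$, then $k_A/k$ is unramified at $v$. If moreover the reduction $\bar A$ lies in $\mathrm{GL}_\nu(\F_r)$, the residue degree is the order of $\bar A^{\deg v}$.
\item If the entries of $A$ and $A^{-1}$ have valuation at least $-b$, for an integer $b\ge1$, then the different of $k_A/k$ at $v$ has valuation at most $4b+1$. Valuations are normalised on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation defines a finite \'etale $\OO_v$-scheme. Over the residue field we have $\bar Y^{(r^i)}=\bar A^i\bar Y$ for all $i$.

(2) Let $K=\kappa((\varpi))$ be the completion of $k$, let $L=K(Y)$, and put $h=4b+1$. Define a ring homomorphism $\theta:K\to K[[z]]$ by $x(\varpi)\mapsto x(\varpi+\varpi^hz)$. Then $\theta(x)-x\in x\varpi^{h-1}z\,\OO_K[[z]]$. By Hensel's lemma, $\theta$ extends uniquely to a homomorphism $L\to L[[z]]$ congruent to the identity modulo $z$. The coefficient of $z$ in $\theta$ is the derivation $\varpi^h\,d/d\varpi$.

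Consider the map $G\mapsto\theta(A)^{-1}G^{(r)}A$. It preserves $1+\varpi^{2b}z\,\mathrm M_\nu(\OO_K[[z]])$, because $\theta(A)^{-1}A-1$ is divisible by $\varpi^{h-1-2b}z=\varpi^{2b}z$ and because $2br-2b\ge2b$. It is a contraction for the $z$-adic topology, so it has a fixed point $G$.

Both $GY$ and $\theta(Y)$ solve $W^{(r)}=\theta(A)W$ and reduce to $Y$ modulo $z$. Their difference $\Xi$ is divisible by $z$ and satisfies $\Xi=\theta(A)^{-1}\Xi^{(r)}$, so it vanishes. Therefore $\theta(L)\subset\OO_L[[z]][1/\varpi]$. The ring $\OO_L[[z]]$ is integrally closed and contains $\theta(\OO_K)$, so it contains $\theta(\OO_L)$. For a uniformiser $\varpi_L$ of $L$, the coefficient of $z$ shows that $\varpi^h\,d\varpi_L/d\varpi\in\OO_L$. Since $d\varpi/d\varpi_L$ generates the different, the claim follows.
\end{proof}

In particular, a controlled extension satisfies $\tau\le24b_j+1$ on $R_j$.

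\subsection{Proof of Proposition \ref{step}}
On a layer $k$ of degree $n$, put $D_j=b_j\sum_{x\in R_j}x$. Since $2g_k-2=2\gamma(\BB)n$, we have
\[
\deg D_j=\tfrac n2\,b_j\deg\sg_j\ge2g_k-2+n(\pi(P)+3).
\]
Hence
\begin{equation}\label{RR}
H^1(D_j-W)=0\quad\text{for every divisor $W$ of degree at most }n(\pi(P)+2).
\end{equation}

Choose $j$ with $U\cap R_j=\emptyset$. Choose $k$ so large that $U$ and the $Z_{\pg'}$ $(\pg'\in\Sigma')$ are sets of places of $k$, and that the places in $U$ have degree at most $n$. Let $v\in U$. The set formed by $v$, the places above $P$ and these $Z_{\pg'}$ has degree at most $n(\pi(P)+2)$. By \eqref{RR}, there is $f_v\in H^0(D_j)$ that takes the value $1$ at $v$ and vanishes at all the other places of this set.

Let $J$ be the permutation matrix of a cycle of length $m\deg v$. We have Whitehead's identity
\[
\begin{pmatrix}J&0\\0&J^{-1}\end{pmatrix}=w(J)\,w(-1),\qquad
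w(J)=\begin{pmatrix}1&J\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-J^{-1}&1\end{pmatrix}\begin{pmatrix}1&J\\0&1\end{pmatrix}.
\]
Multiply the off-diagonal block of each of the six factors by $f_v$, and call the resulting product $A_v$. The entries of $A_v^{\pm1}$ are polynomials of degree at most $6$ in $f_v$. The matrix $A_v$ reduces to $\mathrm{diag}(J,J^{-1})$ at $v$, and to $1$ at the zeros of $f_v$.

By Lemma \ref{lang}(1), the extension $k_{A_v}/k$ is unramified outside $R_j$, has residue degree $m$ at $v$, and splits at the zeros of $f_v$. The compositum $L$ of the $k_{A_v}$, for $v\in U$, has all the required properties. \qed

\subsection{Proof of Proposition \ref{tune}}
Let $P_k$ be the sum of the places of a layer $k$ above $P$. Let $\BB^\sharp$ be generated over $\BB$ by the roots of all equations $y^r-y=f'$ with $f'\in H^0(D_1+D_2-P_k)$, for all layers $k$. Such an equation corresponds to $A=\left(\begin{smallmatrix}1&f'\\0&1\end{smallmatrix}\right)$, so $\BB^\sharp$ is controlled.

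Let $\varpi\in\QQ$ be a uniformiser at $\qg$, and let $v$ be a place of a layer $k$ all of whose prolongations lie in $O$. By \eqref{RR}, there is $f\in H^0(D_1+v-P_k)$ such that $f-1/\varpi$ is regular at $v$. Let $\BB_O$ be generated by the roots of $y^r-y=f$, for all such $v$. On $O$ it differs from $y^r-y=1/\varpi$ by an unramified extension, so $\tau_{\BB_O}=2(r-1)/r$ there.

By \eqref{RR} for $D_2$, there is $f'\in H^0(D_1+D_2-P_k)$ such that $f-f'$ is regular on $R_1$. Hence $\BB_O\BB^\sharp/\BB^\sharp$ is unramified on $R_1$. \qed

\section{Construction of extensions with places of given norm: number fields}

In \S\S4.1--4.2, $k$ is a layer of large degree $n$. Implied constants may depend on all the data except $k$.

\subsection{Primes of small norm}
We need auxiliary primes with $\log\N\qg$ small compared with $n$. The bound for the least prime in the Chebotarev theorem gives only $O(n)$. We gain by averaging over many extensions. The sieve argument is of the kind used for log-free zero density estimates \cite{We,BTZ}. We give it in full because we cannot afford a factor $n^n$.

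Fix an integer $N\ge1$ and real numbers $B\ge1$ and $0<\eps_1\le1$. Put $F=k(\mu_N)$ and $z=e^{\eps_1n}$. Let $\PP$ be the set of primes of $F$ of absolute degree one with $z<\N\qg\le z^2$. A \emph{random prime} is drawn from $\PP$ with probability proportional to $1/\N\qg$.

Call an irreducible Artin representation $\rho$ of $F$ \emph{$B$-bounded} if it is a character or is induced from a quadratic extension, and if the field $M$ it cuts out has $[M:F]\le B$ and $\log|d_M|\le Bn$. Put $\tr\rho(\qg)=0$ if $\qg$ ramifies in $M$.

\begin{lemma}\label{sieve}
For large $n$ we have $\sum_{\qg\in\PP}1/\N\qg\asymp1$. Only $O(1)$ isomorphism classes of $B$-bounded representations satisfy $|\mathbb E\,\tr\rho(\qg)|>1/10$.
\end{lemma}

\begin{proof}
\emph{Existence of primes.} We have $\log|d_F|\ll n$, and therefore $-\zeta_F'/\zeta_F(1+1/n)\ll n$. It follows that
\begin{equation}\label{mertens}
\sum_{z<\N\qg\le y}\frac1{\N\qg}\ll1\qquad\text{whenever }\log y\ll n .
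\end{equation}
A group of order $2^a$ has an abelian subgroup of order at least $2^{\sqrt{2a}-1}$. So $\Gal(F/\Q)$ has an abelian subgroup $H$ with $|H|/\log n\to\infty$.

Apply Theorem \ref{TZ} to $F/F^H$. The conductor of a character $\chi$ divides the product of the conductors of $\psi$ and $\chi\bar\psi$, for every $\psi$. The conductor--discriminant formula thus gives $Q_0^{|H|}\le|d_F|^2$. Hence $\Lambda\ll n\log n/|H|=o(n)$. The quadratic subfields of $F$ have bounded discriminant, so $1-\beta\gg1/n$ by Theorem \ref{Stark}. Consequently, for $x\ge z$, the number of primes of $F$ of norm at most $x$ above primes totally split in $F/F^H$ is $\asymp x/\log x$. Primes of degree at least two contribute $O(nz^{-1/2})$ to our sum. Partial summation and \eqref{mertens} now give the first assertion.

\emph{Smoothed sums.} Let $\rho_1,\dots,\rho_J$ be pairwise non-isomorphic and $B$-bounded. Let $\lambda_j$ be the completely multiplicative function with $\lambda_j(\qg)=\tr\rho_j(\qg)$ if $\N\qg>16$, and $\lambda_j(\qg)=0$ otherwise. Then
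\begin{equation}\label{small}
|\lambda_j\bar\lambda_l(\qg)|\,\N\qg^{-3/4}\le\tfrac12 .
\end{equation}
There are $O(n)$ small or ramified primes. On $\Re s\ge3/4$, the series $\sum\lambda_j\bar\lambda_l(\ag)\N\ag^{-s}$ is therefore the product of $L(s,\rho_j\otimes\bar\rho_l)$ and a holomorphic function bounded by $e^{O(n)}$.

By Mackey's formula, $L(s,\rho_j\otimes\bar\rho_l)$ is a product of at most two Hecke $L$-functions. Their degrees, and the logarithms of their discriminants and conductors, are $O(n)$. So the series has no pole in this half-plane, except a simple one at $s=1$ when $j=l$; let $\kappa_j\geq0$ be its residue. By the convexity bound \cite{Ra}, away from $s=1$ the series is at most $(2+|\Im s|)^{O(n)}$.

For $0<a<b$, let $W$ be the convolution of $\mathbf 1_{[a,b]}$ with $h$ copies of $\mathbf 1_{[0,1]}$, where $h$ is a large fixed multiple of $n$. Then $0\le W\le1$, the support of $W$ is $[a,b+h]$, and $W=1$ on $[a+h,b]$. On the line $\Re s=-1/4$,
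\[
\Big|\int W(u)e^{su}du\Big|=\Big|\frac{e^{bs}-e^{as}}s\Big(\frac{e^s-1}s\Big)^h\Big|\le8e^{-a/4}\min(1,2/|s|)^h .
\]
Put $g_j(\ag)=|\lambda_j(\ag)|^2/\N\ag$. Mellin inversion, a shift of the contour to that line, and \eqref{small} give, uniformly in the ideal $\dg$,
\begin{equation}\label{smooth}
\sum_{\dg\mid\ag}\frac{\lambda_j\bar\lambda_l(\ag)}{\N\ag}W(\log\N\ag)=\mathbf 1_{j=l}\,\kappa_j\,g_j(\dg)(b-a)+O(e^{B_1n-a/4}),
\end{equation}
with $B_1\geq1$ independent of $k$. Take $\dg=1$, $a=4B_1n$, $b=a+n$, and put $y=e^{b+h}$. Since $g_j(1)=1$, we obtain
\begin{equation}\label{res}
\kappa_jn\ll\sum_{\N\ag\le y}g_j(\ag).
\end{equation}

\emph{The sieve.} Selberg's sieve \cite[Ch.~6]{IK} provides real weights $\xi_j(\dg)$ with $\xi_j(1)=1$ and $|\xi_j|\le1$. They are supported on the squarefree $\dg$ of norm at most $y$ whose prime factors have norm at most $z$, and they satisfy
\[
\sum_{\dg,\dg'}\xi_j(\dg)\xi_j(\dg')g_j([\dg,\dg'])=\frac1{G_j},\qquad G_j=\sum_\dg\prod_{\qg\mid\dg}\frac{g_j(\qg)}{1-g_j(\qg)} ,
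\]
where $\dg$ runs over the same set. By \eqref{mertens} and \eqref{res},
\[
\kappa_jn\ll G_j\prod_{z<\N\qg\le y}(1-g_j(\qg))^{-1}\ll G_j .
\]

Now let $a$ be a large fixed multiple of $n$. Let $\nu\ll1$ be an integer with $\nu\log z\ge a+h$, and put $b=2\nu\log z$. Use the inner product $\langle\varphi,\varphi'\rangle=\sum\varphi(\ag)\overline{\varphi'(\ag)}\,W(\log\N\ag)/\N\ag$, and put $\psi_j(\ag)=\lambda_j(\ag)\sum_{\dg\mid\ag}\xi_j(\dg)$. There are $e^{O(n)}$ ideals of norm at most $y$, so \eqref{smooth} gives
\[
\langle\psi_j,\psi_l\rangle\ll\mathbf 1_{j=l}+e^{-n}.
\]
Let $\varphi(\ag)$ be the number of $\nu$-tuples in $\PP$ with product $\ag$. On the support of $\varphi$ we have $W=1$ and $\psi_j=\lambda_j$. Hence
\[
\langle\psi_j,\varphi\rangle=\Big(\sum_{\qg\in\PP}\frac{\lambda_j(\qg)}{\N\qg}\Big)^\nu,\qquad\langle\varphi,\varphi\rangle\le\nu!\Big(\sum_{\qg\in\PP}\frac1{\N\qg}\Big)^\nu\ll1 .
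\]
Bombieri's inequality \cite[Ch.~1]{Mo} states that
\[
\sum_j|\langle\psi_j,\varphi\rangle|^2\le\langle\varphi,\varphi\rangle\max_j\sum_l|\langle\psi_j,\psi_l\rangle| .
\]
If every $\rho_j$ has $|\mathbb E\,\tr\rho_j|>1/10$, it yields $J\ll1+Je^{-n}$. Thus $J\ll1$ for large $n$.
\end{proof}

A random prime ramifies in the field of a $B$-bounded representation with probability $o(1)$. We shall apply the lemma through the following remark.

\smallskip\noindent
$(*)$ Let $U$ be the set of Proposition \ref{step}. Suppose that to each place $v$ in some subset of $U$ we attach at most $K$ conditions on a prime, with $K$ independent of $k$ and $\eps_1$. Suppose that, for each fixed $\eps_1$ and for all but $O(1)$ of these $v$, every condition has probability at least $1/6$. Then, for large $n$, there is a $\Delta$-stable set $Q'$ of places of $k$, above primes larger than $M$ and with $\pi(Q')\le\eps n/2$, such that the following holds. For all these $v$ outside a set of measure $\eps/2$, each condition is met by some prime above $Q'$.

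\smallskip
Indeed, draw $i$ primes independently, where $K(5/6)^i\le\eps/4$, and take $\eps_1=\eps/(108\,i)$. The expected measure of the set of $v$ that fail is at most $\eps/4+o(1)$. Let $Q'$ consist of the $\Delta$-orbits of the places below a suitable draw.

\subsection{Proof of Proposition \ref{step}}
We begin with a consequence of class field theory.

\begin{lemma}\label{cft}
Let $R$, $T'$ be disjoint $\Delta$-stable finite sets of places of $k$, with $T'\supset T$, and suppose that $\Delta$ acts trivially on $V_R^{T'}(k)$. Let $\theta$ be a continuous quadratic character of
\[
\mathcal J=\prod_{w\in T'}k_w^\times\times\prod_{w\notin T'\cup R}\OO_w^\times ,
\]
and let $\sigma\in\Delta$. Then $\theta\cdot(\theta\circ\sigma^{-1})$ extends to a quadratic character of the id\`ele class group $C_k$.
\end{lemma}

\begin{proof}
Let $j\in\mathcal J$ be trivial in $C_k/C_k^2$. Then $j$ is the product of a square id\`ele and an element of $k^\times$ whose class lies in $V_R^{T'}(k)$. This class is fixed by $\sigma$. So $j\cdot\sigma^{-1}j$ is a square id\`ele, hence a square in $\mathcal J$. Our character therefore factors through the image of the compact group $\mathcal J/\mathcal J^2$ in $C_k/C_k^2$, and it extends.
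\end{proof}

By symmetry we may assume that $U\cap R_1=\emptyset$. Write $m=\ell^a$, and fix $\sigma\in\Delta$ moving every place above $\pg$.

\subsubsection*{a. CM extensions}
For $v\in U$, put $T_v=T\cup\Delta v$. If $\pg\in P$, then $T_v=T$, and we put $Q_1=\emptyset$.

If $\pg\notin P$, then $V^{T_v}_{R_1}(k)^0$ embeds in $\F_2^{\Delta v}$ by the valuations, because $V^T_{R_1}(k)^0=0$. So it has at most $2^{27}$ elements, and a non-trivial element belongs to this group for at most $27$ places $v$. The corresponding quadratic characters are unramified outside $T$ and $\pg$, so they are $B$-bounded for a fixed $B$. Apply Lemma \ref{sieve} with $N=1$, and apply $(*)$ to the conditions that these elements be non-squares. We obtain a set $Q_1$ such that $\Delta$ acts trivially on $V^{T_v}_{R_1\cup Q_1}(k)$, for all $v$ outside a set of measure $\eps/2$. Discard the other $v$.

Let $\eta_0$ be the character of $E_0k/k$. Multiply it by the characters that Lemma \ref{cft} provides, for $R=R_1\cup Q_1$ and $T'=T_v$, from the following data:
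\begin{itemize}
\item the component of $\eta_0$ at $v$, with $\sigma$;
\item for each $\pg'\in\Sigma'$, the non-trivial quadratic characters of the units at the places of $Z_{\pg'}$, with an element of $\Delta$ that moves $Z_{\pg'}$ off itself;
\item optionally, for each orbit in $R_2$ other than $\Delta v$, the non-trivial quadratic character of the units at one place of the orbit, with $\sigma$.
\end{itemize}
The product defines a CM extension $E_v/k$. It is split at $v$ and $\sigma v$, it has the same completions as $E_0k$ at the other places above $P$, and it is ramified on the $Z_{\pg'}$. Away from $T$, it is unramified outside $R_1\cup R_2\cup Z\cup Q_1$.

The third item offers at least $2^{n/54-1}>n$ choices, so we can make the $E_v$ pairwise distinct. Each $E_v/k$ is ramified both above $2$ and above $3$. Hence $E_v$ lies in no $k(\mu_{\ell'^{\,i}})$ with $\ell'$ prime, and its only roots of unity are $\pm1$.

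\subsubsection*{b. Elements of large order}
Write $E=E_v$, and let $w$, $w'$ be places of $E$ above $v$, $\sigma v$. Let $\Gamma$ be the group of $u\in E^\times$ with $u\bar u=1$ that are units outside $w,\bar w,w',\bar w'$. By Kronecker's theorem, $(\mathrm{ord}_w,\mathrm{ord}_{w'})$ embeds $\Gamma/\{\pm1\}$ in $\Z^2$.

Call $u\in\Gamma$ \emph{primitive} if $u\notin\pm\Gamma^\ell$. Such a $u$ is not in $\pm E^{\times\ell}$. Indeed, $u=\pm x^\ell$ would force the totally positive number $x\bar x$ to equal $1$, and then $x\in\Gamma$.

Put $F=k(\mu_{\ell^{a+4}})$. Schinzel's theorem \cite{Sc} says that if $X^i-u$ has abelian Galois group over $E$, then $u^{|\mu_i(E)|}$ is an $i$-th power in $E$. So a primitive $u$ is not an $\ell^2$-th power in $EF$. The Kummer character $\chi_u$ of $EF$ attached to $u^{1/\ell^3}$ therefore has order at least $\ell^2>2$. The non-trivial automorphism of $EF/F$ sends $u$ to $u^{-1}$, hence $\chi_u$ to $\chi_u^{-1}$. Thus $\rho_u=\mathrm{Ind}_{EF}^F\chi_u$ is irreducible.

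Let $\eta$ be the character of $EF/F$. The field $EF(u^{1/\ell^3})$ has bounded degree over $k$. It is unramified over $k$ outside $Q_1$ and the places above a fixed finite set of primes, and $\pi(Q_1)\le n$. So $\eta$ and $\rho_u$ are $B$-bounded for a fixed $B$. An irreducible representation of dimension two is induced from at most three quadratic extensions. As the $E_v$ are distinct, a given $\eta$ or $\rho_u$ arises from only $O(1)$ places $v$.

At an unramified prime $\qg$ of $F$, the number $1+\eta(\qg)-\tr\rho_u(\qg)$ lies in $[0,4]$. It is non-zero only if $\qg$ splits in $EF$ and $u$ is not an $\ell^3$-th power modulo the primes above $\qg$. In that case, since $\N\qg\equiv1\bmod\ell^{a+4}$, the order of $u$ modulo these primes is divisible by $\ell^{a+2}$. By Lemma \ref{sieve}, for all but $O(1)$ places $v$ the mean of this number is at least $4/5$, so this case has probability at least $1/6$.

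The condition depends only on the class of $u$ modulo $\Gamma^{\ell^3}$, and there are at most $2\ell^6$ classes. By $(*)$ we obtain a set $Q_2$ with the following property, after discarding a further set of $v$ of measure at most $\eps/2$. Every primitive $u$ has order divisible by $\ell^{a+2}$ modulo some prime of $E$ above $Q_2$.

\subsubsection*{c. The class fields}
Let $\mg$ be the product of the primes of $E$ above $Q_2$. Suppose that
\[
(w/\bar w)^i(w'/\bar w')^{i'}=(\beta),\qquad\beta\equiv1\bmod\mg,\qquad(i,i')\ne(0,0).
\]
Then $\beta/\bar\beta$ lies in $\Gamma$, is congruent to $1$ modulo $\mg$, and has valuations $(2i,2i')$. Write it as $\pm u^{\ell^b}$ with $u$ primitive. Then $u^{2\ell^b}\equiv1\bmod\mg$, so $\ell^{a+2}$ divides $2\ell^b$. Since $\ell^b$ divides $2i$ and $2i'$, it follows that $m$ divides $i$ and $i'$.

The ray class group of $E$ modulo $\mg$ therefore has a character $\chi$ with $\chi(w/\bar w)=\chi(w'/\bar w')=e^{2\pi\sqrt{-1}/m}$. Let $L_v$ be the class field of the character $\ag\mapsto\chi(\ag/\bar\ag)$ of the same group. Conjugation inverts this character, so $L_v/k$ is Galois. The extension $L_v/E$ is tame and unramified outside $Q_2$. Its residue degree at $w,\bar w,w',\bar w'$ is $m$. Every prime $\ag=\bar\ag$ not above $Q_2$ splits totally in it.

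Thus $L_v/k$ is unramified with residue degree $m$ at $v$ and $\sigma v$, both of which lie in $U$. At the other places above $P$, and on the $Z_{\pg'}$, it has the same completions as $E_v$. The compositum $L$ of the $L_v$ satisfies Proposition \ref{step}, with $Q=Q_1\cup Q_2$. \qed

\subsection{Proof of Proposition \ref{tune}}
Let $\BB^\sharp$ be the compositum of $\BB$ with all quadratic extensions of layers that are split at $T$ and unramified outside $R_1\cup R_2$. By Lemma \ref{cft} with $R=R_2$, it is ramified at every place of $R_1$.

Let $\sigma\in\Delta$ move every place above $\qg$. Let $v$ be a place of a layer all of whose prolongations lie in $O$. Lemma \ref{cft} with $R=R_1$ gives a quadratic extension that is split at $T$, ramified at $v$ and $\sigma v$, and otherwise ramified only on $R_1$. Let $\BB_O$ be the compositum of $\BB$ with these extensions. All this ramification is tame of index $2$. Hence $\tau_{\BB_O}=1/2$ on $O$, and $\BB_O\BB^\sharp/\BB^\sharp$ is unramified on $R_1$ by Abhyankar's lemma. \qed

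\section{Proof of Theorem \ref{A}}

For $\pg\in P$, choose disjoint $\Delta$-stable open sets $O_{\pg,m}\subset X_\pg$ $(1\le m\le\infty)$ whose union has full measure, with
\[
\mu(O_{\pg,m})=e_0\,m\,a_{\pg,m}/a_\infty\qquad(m<\infty).
\]
In case (FF), fix a point $x_0$ above a rational place of $P$ and remove it from these sets. Fix also a finite place $\qg\notin P\cup S$, unramified in $\BB$, with $\log\N\qg\ge8/a_\infty$.

Consider the pairs $(U,m)$ of the following three kinds, where $U$ is non-empty, compact, open and $\Delta$-stable:
\begin{itemize}
\item $U\subset O_{\pg,m'}$ with $m'<\infty$, and $m$ is a prime power dividing $m'$;
\item $U\subset O_{\pg,\infty}$, and $m$ is a power of $2$;
\item $U$ is $X_\pg\cap R_1$ or $X_\pg\smallsetminus R_1$ with $\pg\notin P\cup\Sigma$, and $m$ is a power of $2$.
\end{itemize}
There are countably many such pairs. List them so that each occurs infinitely often. Apply Proposition \ref{step} to the $i$-th pair, with $\eps=2^{-i}$, $M=\N\qg$ and $\Sigma'=\{\pg\in\Sigma:\N\pg\le i\}$, and call the result $L_i$. (If there is no pair, there are no $L_i$.) Put
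\[
\LL=\BB^\sharp E_0L_1L_2\cdots .
\]
This field is Galois over $\BB$. In case (NF) it is totally imaginary. In case (FF) the place $x_0$ splits totally in it, so its constant field is $\F_r$.

\subsubsection*{The genus}
In case (FF), $\LL/\BB$ is controlled. Lemmas \ref{genus} and \ref{lang} give
\[
\gamma(\LL)\le\gamma(\BB)+\sum_{j=1,2}(24b_j+1)\deg\sg_j\ll\pi(P).
\]
In case (NF), we have $\tau_\LL\le3/2$ above $P$. Elsewhere $\LL/\BB$ is tame, so $\tau_\LL\le\tau_\BB+1$, and $\tau_\LL=\tau_\BB$ where it is unramified. Hence
\[
\gamma(\LL)\le\gamma(\BB)+\pi(P)+\pi(S)+\sum_{\pg\in\Sigma}\mu(\Delta Z_\pg)\log\N\pg+\sum_i2^{-i}\ll\pi^*(P).
\]
We choose $c$ so that in both cases $\gamma(\LL)\le\pi^*(P)/c$. Then $\gamma(\LL)\le1/a_\infty$.

The extension $\LL/\QQ$ is unramified on $X_\qg\smallsetminus Z$, a set of measure at least $1/2$. Choose a $\Delta$-stable open subset $O$ of it with
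\[
\tfrac12\,\tau_0\,\mu(O)\log\N\qg=1/a_\infty-\gamma(\LL).
\]
This is possible because $\tau_0\ge1/2$ and $\log\N\qg\ge8/a_\infty$. Put $\KK=\LL\BB_O$. By Proposition \ref{tune}, $\KK/\LL$ is split above $P$, so it brings no new constants. Moreover $\tau_\KK=\tau_0$ on $O$, and $\tau_\KK=\tau_\LL$ elsewhere. Lemma \ref{genus} gives $\gamma(\KK)=1/a_\infty$, which is assertion (1).

\subsubsection*{The invariants above $P$}
By Proposition \ref{step}(2), $e_\KK=e_0$ on $X_\pg$ for $\pg\in P$, and $f_\KK$ divides $m$ on $O_{\pg,m}$ for $m<\infty$. Each pair is used with arbitrarily small $\eps$. So Proposition \ref{step}(1) shows that $f_\KK=m$ almost everywhere on $O_{\pg,m}$, for $1\le m\le\infty$. By Lemma \ref{genus},
\[
\frac{m\,\phi_{\pg,\N\pg^m}}{\phi_\infty}=\frac{\mu(O_{\pg,m})}{e_0}=\frac{m\,a_{\pg,m}}{a_\infty},
\]
which is assertion (2).

\subsubsection*{The support}
If $\pg\notin P\cup\Sigma$, then $f_\KK=\infty$ almost everywhere on $X_\pg$, so $\pg\notin\Supp(\KK)$.

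Now let $\pg\in\Sigma$ and $x\in Z_\pg$. The completion $\BB_x$ is finite over $\QQ_\pg$. At $x$, the extensions $\BB^\sharp$ and $\BB_O$ of $\BB$ are unramified of prime exponent, hence of finite local degree. By Proposition \ref{step}(3), all but finitely many $L_i$ are split at $x$ (FF), or lie locally in the maximal multiquadratic extension of $\BB_x$, which is finite (NF). So $e_\KK$ and $f_\KK$ are finite on $Z_\pg$. As $\mu(Z_\pg)>0$, Lemma \ref{genus} gives $\pg\in\Supp(\KK)$. This proves assertion (3). \qed

\section{Two special cases}

\subsection{Few places and all degrees}
We prove Corollary \ref{B}. For (1), let $P$ consist of one rational place, and take $\Sigma=\emptyset$, $a_\infty=c/2$ and $a_{\pg,m}=\beta_m$. In (2), the condition is necessary by the trivial inequality, since $\phi_\infty$ is finite by Minkowski's bound. It is sufficient by Theorem \ref{A}, applied with $\Sigma=\emptyset$ to a small multiple of $(\alpha_q)$. For (3), take $P=\emptyset$. \qed

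As an illustration, take $P=\{\pg\}$, $\Sigma=\emptyset$ and all $a_{\pg,m}>0$. With $u=\N\pg^{-s}$, the zeta function of $\KK$ in the sense of \cite{TV} is
\[
\zeta_\KK(s)=\prod_{m\geq1}(1-u^m)^{-a_{\pg,m}} .
\]
It converges for $|u|<1$, and each factor has modulus at least $2^{-a_{\pg,m}}$. So $|\zeta_\KK|$ tends to infinity as $u$ tends radially to any root of unity. Hence there are infinite number fields and infinite function fields whose zeta function has the line $\Re s=0$ as a natural boundary.

\subsection{Totally split places}
We prove Proposition \ref{C}. Carry out the construction of $\LL$ in \S5 with $\Sigma=\emptyset$ and $a_{\pg,1}=a_\infty$ for all $\pg\in P$, taking the other sets $O_{\pg,m}$ to be empty. Then $P$ splits totally in $\LL$, and every other place has a prolongation of infinite residue degree. In the Galois closure $\widetilde\LL$ of $\LL/\QQ$, the set $P$ still splits totally, and all other places have infinite residue degree.

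Since the layers are Galois over $\QQ$, the field $\widetilde\LL$ is generated over $\BB$ by fields $k_A$, where the entries of $A^{\pm1}$ are regular away from $S$ and have poles of order at most $6b_j$ above $\sg_j$. So $\widetilde\LL/\BB$ is unramified away from $S$, and $\tau_{\widetilde\LL}\le24b_j+1$ above $\sg_j$ by Lemma \ref{lang}. Lemma \ref{genus} gives $\gamma(\widetilde\LL)\ll\pi(P)$. \qed

\end{document}
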